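\documentclass[12pt]{amsart}

\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand\R{\mathbb{R}}
\newcommand\C{\mathbb{C}}
\renewcommand\S{\mathcal{S}}
\newcommand\V{\mathcal{V}}
\newcommand\W{\mathcal{W}}
\newcommand\Lb{\mathcal{L}_{\beta}}
\newcommand\ct{\mathbin{\widehat{\otimes}}}
\newcommand\condM{\mathrm{M}}
\newcommand\condN{\mathrm{N}}
\newcommand\condSq{\mathrm{Sq}}

\begin{document}

\title[Kernel theorems via the Schmidt decomposition]{Kernel theorems for Beurling-Bj\"{o}rck type spaces via the Schmidt decomposition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
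We give a short proof of the kernel theorems of Neyt and Vindas for Beurling-Bj\"{o}rck type spaces, by showing that the $L^{2}$ Schmidt decomposition of a test function converges absolutely in the projective tensor product. The same estimate yields nuclearity. The argument covers the Beurling and Roumieu cases together and needs no moderateness assumption on the weights.
\end{abstract}

\maketitle

\section{Introduction}

A kernel theorem identifies a space of test functions of two variables with the completed tensor product of the corresponding spaces of one variable, and thereby describes operators by their kernels. For spaces defined only by the decay of a function and of its Fourier transform, such theorems were established by Neyt and Vindas \cite{NV}. The purpose of this note is to give a simpler proof of their result.

We begin with the classical spaces \cite{Bjorck}. Let $\omega$ and $\eta$ be non-negative continuous functions on $\R^{d}$. The Fr\'{e}chet space $\S^{(\omega)}_{(\eta)}(\R^{d})$ and the $(LB)$-space $\S^{\{\omega\}}_{\{\eta\}}(\R^{d})$ are defined by requiring that $\varphi$ and $\widehat{\varphi}$ be continuous and that
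\[
\sup_{x \in \R^{d}} |\varphi(x)| e^{h \eta(x)} + \sup_{\xi \in \R^{d}} |\widehat{\varphi}(\xi)| e^{h \omega(\xi)} < \infty
\]
for every $h > 0$ and for some $h > 0$, respectively. The relevant growth conditions are
\begin{itemize}
\item[$(\gamma)$] $\log |x| = O(\omega(x))$ as $|x| \to \infty$;
\item[$\{\gamma\}$] $\log |x| = o(\omega(x))$ as $|x| \to \infty$.
\end{itemize}
As in \cite{NV}, square brackets stand for either round brackets (the Beurling case) or braces (the Roumieu case). When the two cases need different wording, the Roumieu version is put in parentheses. We write $(\omega_{1} \oplus \omega_{2})(x, y) = \omega_{1}(x) + \omega_{2}(y)$.

\begin{theorem}
\label{t:classical}
For $j = 1, 2$, let $\omega_{j}$ and $\eta_{j}$ be non-negative continuous functions on $\R^{d_{j}}$ satisfying $[\gamma]$. Then $E_{j} = \S^{[\omega_{j}]}_{[\eta_{j}]}(\R^{d_{j}})$ is nuclear, and there are canonical topological isomorphisms
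\begin{align*}
\S^{[\omega_{1} \oplus \omega_{2}]}_{[\eta_{1} \oplus \eta_{2}]}(\R^{d_{1} + d_{2}}) &\cong E_{1} \ct E_{2} \cong \Lb(E_{1}', E_{2}), \\
\S^{[\omega_{1} \oplus \omega_{2}]}_{[\eta_{1} \oplus \eta_{2}]}(\R^{d_{1} + d_{2}})' &\cong E_{1}' \ct E_{2}' \cong \Lb(E_{1}, E_{2}').
\end{align*}
\end{theorem}

The nuclearity was shown in \cite[Theorem 1.1]{DNV1} and the isomorphisms in \cite[Theorem 1.1]{NV}, in both cases for weights that also satisfy
\begin{itemize}
\item[$(\alpha)$] $\omega(x + y) \leq L(\omega(x) + \omega(y)) + C$ on $\R^{2d}$, for some $L, C > 0$.
\end{itemize}
An earlier kernel theorem, under further restrictions on the weights, is \cite[Theorem 7.3]{DNV2}. The proof in \cite{NV} uses the short-time Fourier transform to pass to weighted spaces of continuous functions. It requires suitable windows, an $L^{1}$ version of the spaces and, in the Roumieu case, a projective description by Nachbin families together with a tensor product theorem from \cite{BMS}.

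None of these tools is needed here. A test function $K$ of two variables is square integrable, so it has a Schmidt decomposition $K = \sum_{n} s_{n} e_{n} \otimes f_{n}$. H\"{o}lder's inequality shows that the weighted norms of $e_{n}$ and $f_{n}$ are $O(s_{n}^{-\theta})$ for a fixed $\theta < 1/4$, and orthonormality then forces $s_{n} = O(n^{-1/(2\theta)})$. The series therefore converges absolutely in the projective tensor product. The same two bounds give nuclearity. No function is ever translated, which is why $(\alpha)$ disappears. Besides Fourier inversion and Plancherel's theorem, we use only textbook facts on Hilbert space operators and nuclear spaces, which are stated where they are needed.

The ingredients have precedents. Lemma \ref{l:interpolation} is a dominating norm inequality of the kind that defines Vogt's property $(DN)$ \cite{Vogt}. Cia\'{s} \cite{Cias} used that property to show that the spectral expansion of a normal element of $\mathcal{L}(s', s)$ converges absolutely, and this is the closest antecedent of our method that we know of. Singular values of operators with Gelfand-Shilov kernels are estimated in \cite{CST}. The counting step in Lemma \ref{l:singular} is the classical proof of Grothendieck's theorem that a closed subspace of $L^{2}[0, 1]$ consisting of bounded functions is finite-dimensional; see \cite[Theorem 5.2]{Rudin}.

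Section \ref{sec:weights} records the two properties of the weights that we use. Section \ref{sec:spaces} contains the basic estimates and the proof of nuclearity. In Section \ref{sec:kernel} we prove Theorem \ref{t:kernel}, which contains both Theorem \ref{t:classical} and the main result \cite[Theorem 4.1]{NV}.

\section{Weight function systems}
\label{sec:weights}

We work in the setting of \cite{NV}, but write the parameter as a subscript, so that exponents on weights always denote powers. A \emph{weight} is a continuous function $w : \R^{d} \to [1, \infty)$. A \emph{weight function system} is a family $\W = \{ w_{\lambda} : \lambda > 0 \}$ of weights with $w_{\lambda} \leq w_{\mu}$ whenever $\mu \leq \lambda$. The hypotheses we need are:
\begin{itemize}
\item[$(\condSq)$] $\forall \lambda, \mu ~ \exists \nu ~ \exists C : \ w_{\lambda} w_{\mu} \leq C w_{\nu}$;
\item[$\{\condSq\}$] $\forall \nu ~ \exists \lambda, \mu ~ \exists C : \ w_{\lambda} w_{\mu} \leq C w_{\nu}$;
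\item[$(\condN)$] $\forall \lambda ~ \exists \mu : \ w_{\lambda} / w_{\mu} \in L^{1}$;
\item[$\{\condN\}$] $\forall \mu ~ \exists \lambda : \ w_{\lambda} / w_{\mu} \in L^{1}$.
\end{itemize}
In \cite{NV} the systems must also satisfy a condition $[\condM]$, which generalizes $(\alpha)$ and asks for bounds of the form $w_{\lambda}(x + y) \leq C w_{\mu}(x) w_{\nu}(y)$. We do not assume it.

For functions $f$ and $g$ we put $(f \otimes g)(x, y) = f(x) g(y)$, and for two systems we put $\W_{1} \otimes \W_{2} = \{ w_{1, \lambda} \otimes w_{2, \lambda} : \lambda > 0 \}$. By monotonicity in $\lambda$, this system inherits $[\condSq]$ and $[\condN]$ from its factors.

\begin{lemma}
\label{l:weights}
Suppose that $\W$ satisfies $[\condSq]$ and $[\condN]$, and let $k \geq 1$.
\begin{itemize}
\item[$(a)$] $1 / w_{\lambda} \in L^{1}$ for all sufficiently small $\lambda$ (for all $\lambda$).
\item[$(b)$] For every $\lambda$ there is $\mu \leq \lambda$ (for every $\mu$ there is $\lambda \geq \mu$) such that $w_{\lambda}^{k} \leq C w_{\mu}$ for some $C > 0$.
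\end{itemize}
\end{lemma}

\begin{proof}
Part $(a)$ follows from $[\condN]$, monotonicity, and $1 / w_{\mu} \leq w_{\lambda} / w_{\mu}$. Condition $[\condSq]$ and monotonicity give $(b)$ for $k = 2$, and iteration gives the general case.
\end{proof}

The inequality in $(b)$ persists when $\mu$ decreases or $\lambda$ increases, so one pair $\lambda, \mu$ can serve for finitely many systems at once.

The classical spaces correspond to the systems $\W_{\omega} = \{ e^{\omega / \lambda} : \lambda > 0 \}$. These always satisfy $[\condSq]$. They satisfy $[\condN]$ under $[\gamma]$, since $e^{-h \omega}$ is then integrable for all large $h$ (for all $h > 0$). Moreover, $\W_{\omega_{1} \oplus \omega_{2}} = \W_{\omega_{1}} \otimes \W_{\omega_{2}}$. Thus Theorem \ref{t:classical} is a special case of Theorems \ref{t:nuclear} and \ref{t:kernel} below.

\section{The Beurling-Bj\"{o}rck spaces}
\label{sec:spaces}

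Our Fourier transform is $\widehat{\varphi}(\xi) = \int \varphi(x) e^{-2 \pi i x \cdot \xi} dx$. For weights $v$ and $w$ on $\R^{d}$, let $\S^{v}_{w}$ be the Banach space of tempered distributions $\varphi$ for which $\varphi$ and $\widehat{\varphi}$ are continuous and
\[
\|\varphi\|_{\S^{v}_{w}} = \|w \varphi\|_{L^{\infty}} + \|v \widehat{\varphi}\|_{L^{\infty}} < \infty .
\]
Two weight function systems $\V$ and $\W$ give rise to the spaces
\[
\S^{(\V)}_{(\W)} = \varprojlim_{\lambda \to 0^{+}} \S^{v_{\lambda}}_{w_{\lambda}}, \qquad \S^{\{\V\}}_{\{\W\}} = \varinjlim_{\lambda \to \infty} \S^{v_{\lambda}}_{w_{\lambda}} .
\]
We call $\S^{v_{\lambda}}_{w_{\lambda}}$ the \emph{step} of index $\lambda$. A \emph{$(DFN)$-space} is the strong dual of a nuclear Fr\'{e}chet space. Nuclear Fr\'{e}chet spaces and $(DFN)$-spaces are complete, reflexive, and nuclear.

\begin{theorem}
\label{t:nuclear}
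If $\V$ and $\W$ satisfy $[\condSq]$ and $[\condN]$, then $\S^{[\V]}_{[\W]}$ is a nuclear Fr\'{e}chet space (a $(DFN)$-space).
\end{theorem}

The proof rests on two lemmas about a single pair of weights. Fix $v$ and $w$ with $1/v, 1/w \in L^{1}$. These reciprocals are bounded, so they lie in every $L^{p}$, $p \geq 1$. Set
\[
X = \S^{v}_{w}, \qquad Y = \S^{v^{8}}_{w^{8}}, \qquad \theta = 1 - \Big( \frac{7}{8} \Big)^{2} = \frac{15}{64} < \frac{1}{4} .
\]
We have continuous inclusions $Y \subseteq X \subseteq L^{1} \cap L^{2}$. The letter $C$ denotes constants that may change from one occurrence to the next.

\begin{lemma}
\label{l:interpolation}
There is $C > 0$ such that $\|\varphi\|_{X} \leq C \|\varphi\|_{L^{2}}^{1 - \theta} \|\varphi\|_{Y}^{\theta}$ for all $\varphi \in Y$.
\end{lemma}

\begin{proof}
We may assume that $\|\varphi\|_{Y} = 1$. Then $w |\varphi|^{1/8} \leq 1$ and $v |\widehat{\varphi}|^{1/8} \leq 1$, so
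\[
w |\varphi| \leq |\varphi|^{7/8}, \qquad v |\widehat{\varphi}| \leq |\widehat{\varphi}|^{7/8} .
\]
Fourier inversion, H\"{o}lder's inequality, and Plancherel's theorem give
\[
\|\varphi\|_{L^{\infty}} \leq \|\widehat{\varphi}\|_{L^{1}} \leq \int_{\R^{d}} \frac{|\widehat{\varphi}(\xi)|^{7/8}}{v(\xi)} d\xi \leq \|1/v\|_{L^{16/9}} \|\varphi\|_{L^{2}}^{7/8} .
\]
Hence $\|w \varphi\|_{L^{\infty}} \leq \|\varphi\|_{L^{\infty}}^{7/8} \leq C \|\varphi\|_{L^{2}}^{1 - \theta}$. Exchanging the roles of $(\varphi, w)$ and $(\widehat{\varphi}, v)$ gives the same bound for $\|v \widehat{\varphi}\|_{L^{\infty}}$.
\end{proof}

\begin{lemma}
\label{l:singular}
Let $H$ be a Hilbert space and $T : H \to Y$ a linear map with $\|T\| \leq M$. Suppose that $T u_{n} = s_{n} e_{n}$, where $(u_{n})$ and $(e_{n})$ are finite or infinite orthonormal sequences in $H$ and $L^{2}(\R^{d})$, respectively, and $s_{1} \geq s_{2} \geq \dots > 0$. Then
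\[
\|e_{n}\|_{X} \leq C s_{n}^{-\theta} \qquad \text{and} \qquad \sum_{n} \big( s_{n}^{1 - \theta} + s_{n}^{1 - 2\theta} \big) \leq C,
\]
where $C$ depends only on $v$, $w$, and $M$.
\end{lemma}

\begin{proof}
Let $\varphi = \sum_{n \leq N} c_{n} e_{n}$ with $\sum_{n \leq N} |c_{n}|^{2} = 1$. Then $\|\varphi\|_{L^{2}} = 1$. Since $\varphi$ is the image under $T$ of $\sum_{n \leq N} c_{n} s_{n}^{-1} u_{n}$, we also have $\|\varphi\|_{Y} \leq M / s_{N}$. By Lemma \ref{l:interpolation},
\[
\|\varphi\|_{X} \leq C s_{N}^{-\theta} .
\]
The choice $\varphi = e_{N}$ proves the first assertion. Next, fix $x$ and take the supremum over $(c_{n})$ in the inequality $|\varphi(x)| \leq C s_{N}^{-\theta} / w(x)$. This gives
\[
\sum_{n \leq N} |e_{n}(x)|^{2} \leq \frac{C s_{N}^{-2\theta}}{w(x)^{2}} .
\]
Integrating in $x$, we obtain $N \leq C s_{N}^{-2\theta}$, that is, $s_{N} \leq C N^{-1/(2\theta)}$. The second assertion follows because $1 - \theta > 1 - 2\theta > 2\theta$.
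\end{proof}

Let $\epsilon_{1}, \dots, \epsilon_{m}$ be the standard basis of the Hilbert space $\C^{m}$. An operator $J : B_{1} \to B_{2}$ between Banach spaces is \emph{$2$-summing} if $\sum_{k} \|J T \epsilon_{k}\|^{2}$ is bounded uniformly over all $m$ and all linear maps $T : \C^{m} \to B_{1}$ with $\|T\| \leq 1$. We use two standard facts.
\begin{itemize}
\item The composition of two $2$-summing operators is nuclear \cite[Theorem 5.31]{DJT}.
\item The projective (inductive) limit of a sequence of Banach spaces with injective nuclear linking maps is a nuclear Fr\'{e}chet space (a $(DFN)$-space); see \cite{FW, Pietsch}.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{t:nuclear}]
Let $T : \C^{m} \to Y$ be linear with $\|T\| \leq 1$, and let $T = \sum_{n} s_{n} (\,\cdot\,, u_{n}) e_{n}$ be its singular value decomposition as a map into $L^{2}$. This is a finite sum and $T u_{n} = s_{n} e_{n}$. Minkowski's inequality and Lemma \ref{l:singular} yield
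\[
\Big( \sum_{k} \|T \epsilon_{k}\|_{X}^{2} \Big)^{1/2} \leq \sum_{n} s_{n} \|e_{n}\|_{X} \Big( \sum_{k} |(\epsilon_{k}, u_{n})|^{2} \Big)^{1/2} = \sum_{n} s_{n} \|e_{n}\|_{X} \leq C .
\]
So the inclusion $Y \to X$ is $2$-summing. Applying this to both $(v, w)$ and $(v^{8}, w^{8})$, we find that $\S^{v^{64}}_{w^{64}} \to \S^{v}_{w}$ is nuclear whenever $1/v, 1/w \in L^{1}$.

By Lemma \ref{l:weights} with $k = 64$, for every small $\lambda$ there is $\mu$ (for every $\mu$ there is $\lambda$) such that the linking map $\S^{v_{\mu}}_{w_{\mu}} \to \S^{v_{\lambda}}_{w_{\lambda}}$ factors through such an inclusion, and is therefore nuclear. Passing to a cofinal sequence of steps finishes the proof.
\end{proof}

\section{The kernel theorems}
\label{sec:kernel}

We now come to the main result. With the additional hypothesis $[\condM]$, it is \cite[Theorem 4.1]{NV}.

\begin{theorem}
\label{t:kernel}
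For $j = 1, 2$, let $\V_{j}$ and $\W_{j}$ be weight function systems on $\R^{d_{j}}$ satisfying $[\condSq]$ and $[\condN]$, and set
\[
E_{j} = \S^{[\V_{j}]}_{[\W_{j}]}(\R^{d_{j}}), \qquad E = \S^{[\V_{1} \otimes \V_{2}]}_{[\W_{1} \otimes \W_{2}]}(\R^{d_{1} + d_{2}}) .
\]
Then there are canonical isomorphisms of locally convex spaces
\[
E \cong E_{1} \ct E_{2} \cong \Lb(E_{1}', E_{2}) \qquad \text{and} \qquad E' \cong E_{1}' \ct E_{2}' \cong \Lb(E_{1}, E_{2}') .
\]
\end{theorem}

Here duals carry the strong topology, $\Lb$ is the space of continuous linear maps with the topology of uniform convergence on bounded sets, and $\ct$ is the completed projective tensor product. We recall the relevant part of Grothendieck's theory; see \cite[Chapter 50]{Treves} and \cite[Theorem 2.2]{Komatsu}. If $E_{1}$ and $E_{2}$ are any two nuclear Fr\'{e}chet spaces, or any two $(DFN)$-spaces, then the projective and $\varepsilon$-topologies agree on $E_{1} \otimes E_{2}$ and on $E_{1}' \otimes E_{2}'$, and canonically
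\begin{equation}
\label{eq:abstract}
E_{1} \ct E_{2} \cong \Lb(E_{1}', E_{2}), \qquad (E_{1} \ct E_{2})' \cong E_{1}' \ct E_{2}' \cong \Lb(E_{1}, E_{2}') .
\end{equation}
The first isomorphism sends $\varphi \otimes \psi$ to the map $u \mapsto \langle u, \varphi \rangle \psi$. In view of Theorem \ref{t:nuclear}, it remains only to identify $E_{1} \ct E_{2}$ with $E$.

\subsection{The Schmidt decomposition of a kernel}

The singular value decomposition of Hilbert-Schmidt operators shows that every $K \in L^{2}(\R^{d_{1} + d_{2}})$ can be written as a finite or $L^{2}$-convergent sum
\begin{equation}
\label{eq:Schmidt}
K = \sum_{n} s_{n} \, e_{n} \otimes f_{n}, \qquad s_{1} \geq s_{2} \geq \dots > 0,
\end{equation}
with $(e_{n})$ orthonormal in $L^{2}(\R^{d_{1}})$ and $(f_{n})$ orthonormal in $L^{2}(\R^{d_{2}})$. We fix one such decomposition for each $K$. It does not depend on any weights.

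\begin{proposition}
\label{p:Schmidt}
For $j = 1, 2$, let $v_{j}$ and $w_{j}$ be weights on $\R^{d_{j}}$ with $1/v_{j}, 1/w_{j} \in L^{1}$. Put $X_{j} = \S^{v_{j}}_{w_{j}}$ and $Z = \S^{(v_{1} \otimes v_{2})^{8}}_{(w_{1} \otimes w_{2})^{8}}$. If $K \in Z$, then $e_{n} \in X_{1}$, $f_{n} \in X_{2}$, and
\[
\sum_{n} s_{n} \|e_{n}\|_{X_{1}} \|f_{n}\|_{X_{2}} \leq C \|K\|_{Z},
\]
where $C$ depends only on the weights.
\end{proposition}

\begin{proof}
We may assume that $\|K\|_{Z} = 1$. For $g \in L^{2}(\R^{d_{2}})$, put
\[
Tg(x) = \int_{\R^{d_{2}}} K(x, y) g(y) dy, \qquad \text{so that} \qquad \widehat{Tg}(\xi) = \int_{\R^{d_{2}}} \widehat{K}(\xi, \zeta) \widehat{g}(-\zeta) d\zeta .
\]
The second formula is Parseval's identity when $K$ is an elementary tensor, and it extends to all $K \in L^{2}$ by density. In our situation, both integrals are continuous functions by dominated convergence, and the Cauchy-Schwarz inequality gives
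\[
w_{1}^{8} |Tg| \leq \|1/w_{2}\|_{L^{2}} \|g\|_{L^{2}}, \qquad v_{1}^{8} |\widehat{Tg}| \leq \|1/v_{2}\|_{L^{2}} \|g\|_{L^{2}} .
\]
Thus $T$ maps $L^{2}(\R^{d_{2}})$ into $\S^{v_{1}^{8}}_{w_{1}^{8}}$, with a norm bound depending only on the weights. Since $T \overline{f_{n}} = s_{n} e_{n}$, Lemma \ref{l:singular} shows that $\|e_{n}\|_{X_{1}} \leq C s_{n}^{-\theta}$ and $\sum_{n} s_{n}^{1 - 2\theta} \leq C$. Interchanging the variables gives $\|f_{n}\|_{X_{2}} \leq C s_{n}^{-\theta}$. These three bounds prove the claim.
\end{proof}

\subsection{The proof of Theorem \ref{t:kernel}}

In each of $E_{1}$, $E_{2}$, and $E$, we write $\|\cdot\|_{\lambda}$ for the norm of the step of index $\lambda$. We show that $(\varphi, \psi) \mapsto \varphi \otimes \psi$ induces a topological isomorphism $\iota : E_{1} \ct E_{2} \to E$. The theorem then follows from \eqref{eq:abstract}.

\smallskip
\emph{Step 1: $\iota$ is well defined and continuous.} We have $\|\varphi \otimes \psi\|_{\lambda} \leq \|\varphi\|_{\lambda} \|\psi\|_{\lambda}$, so in the Beurling case the bilinear map $E_{1} \times E_{2} \to E$ is continuous. In the Roumieu case, let $U$ be an absolutely convex neighborhood of $0$ in $E$. For each integer $n \geq 1$, choose $a_{n} \in (0, 1]$ such that $\|K\|_{n} \leq a_{n}$ implies $K \in U$. If $\|\varphi\|_{m} \leq a_{m}$, $\|\psi\|_{n} \leq a_{n}$, and $k = \max\{m, n\}$, then $\|\varphi \otimes \psi\|_{k} \leq a_{m} a_{n} \leq a_{k}$, so $\varphi \otimes \psi \in U$. The absolutely convex hull $U_{j}$ of $\bigcup_{n} \{ \varphi \in E_{j} : \|\varphi\|_{n} \leq a_{n} \}$ is a neighborhood of $0$ in $E_{j}$, and by bilinearity $U_{1} \times U_{2}$ is mapped into $U$. So the bilinear map is continuous in this case too. Since $E$ is complete by Theorem \ref{t:nuclear}, we obtain a continuous linear map $\iota : E_{1} \ct E_{2} \to E$.

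\smallskip
\emph{Step 2: $\iota$ is injective.} Let $A_{z} \in \Lb(E_{1}', E_{2})$ correspond to $z \in E_{1} \ct E_{2}$ under \eqref{eq:abstract}, and let $\delta_{x} \in E_{1}'$ be evaluation at $x$. The identity $(\iota z)(x, y) = (A_{z} \delta_{x})(y)$ holds for elementary tensors, and hence for all $z$ by linearity and continuity. The functionals $\delta_{x}$ separate the points of the reflexive space $E_{1}$, so their span is dense in $E_{1}'$ by the Hahn-Banach theorem. Thus $\iota z = 0$ implies $A_{z} = 0$, and so $z = 0$.

\smallskip
\emph{Step 3: $\iota$ is onto and has a continuous inverse.} By Lemma \ref{l:weights}$(a)$, $E \subseteq L^{2}$ continuously, so each $K \in E$ has a decomposition \eqref{eq:Schmidt}. Combine Proposition \ref{p:Schmidt} with Lemma \ref{l:weights} for $k = 8$. For every small $\lambda$ there is $\mu$ (for every $\mu$ there is $\lambda$) such that
\[
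\sum_{n} s_{n} \|e_{n}\|_{\lambda} \|f_{n}\|_{\lambda} \leq C \|K\|_{\mu}
\]
for all $K \in E$ with $\|K\|_{\mu} < \infty$. In particular, $e_{n} \in E_{1}$ and $f_{n} \in E_{2}$ for every $K \in E$. Let $p$ and $q$ be continuous seminorms on $E_{1}$ and $E_{2}$. They are bounded by multiples of $\|\cdot\|_{\lambda}$ for some small $\lambda$ (on the step of index $\lambda$, for every $\lambda$). Hence, for some $\mu$ (for every $\mu$), there is $C$ independent of $K$ such that
\begin{equation}
\label{eq:final}
\sum_{n} s_{n} \, p(e_{n}) \, q(f_{n}) \leq C \|K\|_{\mu} .
\end{equation}
The projective seminorms $p \otimes q$ generate the topology of $E_{1} \ct E_{2}$ and satisfy $(p \otimes q)(\varphi \otimes \psi) = p(\varphi) q(\psi)$. So the series \eqref{eq:Schmidt} converges absolutely in $E_{1} \ct E_{2}$, to an element $z$, say. Its image under $\iota$ converges to $\iota z$ in $E$, hence in $L^{2}$, and therefore $\iota z = K$. Thus $\iota$ is bijective. Finally, \eqref{eq:final} gives $(p \otimes q)(\iota^{-1} K) \leq C \|K\|_{\mu}$ for some $\mu$ (for every $\mu$), which means that the linear map $\iota^{-1}$ is continuous. \qed

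\begin{remark}
Dropping $[\condM]$ admits new spaces. On $\R$, take $\omega(\xi) = \log(1 + |\xi|)$ and $\eta(x) = e^{x^{2}}$. The Schwartz function $\varphi(x) = \exp(-(1 + x^{2}) e^{x^{2}})$ belongs to $\S^{(\omega)}_{(\eta)}(\R)$, whereas $\varphi(\,\cdot - 1)$ does not. This space is covered by Theorem \ref{t:classical}, but the spaces defined by systems satisfying $[\condM]$ are all translation invariant.
\end{remark}

\end{document}
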